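\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathptmx,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{^\varepsilon}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\d}{\,\mathrm{d}}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp spectral estimates for an elliptic operator with arbitrary double contrast near a hyperplane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We consider the Dirichlet problem for $\A\e=-\frac1{b\e}\mathrm{div}(a\e\nabla)$ in a bounded Lipschitz domain $\Omega\subset\mathbb{R}^n$, $n\ge2$. The coefficients describe balls of density $\beta\e$, placed $\eps$-periodically along a hyperplane and coated with shells of thickness $d\e$ and stiffness $\alpha\e$. Khrabustovskyi and Plum found the limit of the spectrum, without a rate, when $(d\e)^2=o(\alpha\e)$ and $\beta\e=\OO(\eps^{-1})$. We prove that, uniformly in all $\alpha\e,\beta\e>0$, the spectrum is at distance at most $C(\eps+d\e/\eps+\eps^2\beta\e)$ from an explicit set, and that each of the three terms is sharp. This gives the limit spectrum for every stiffness and all $\beta\e=o(\eps^{-2})$. In the new regimes it may contain a half-line or a bounded interval. The restriction on $\beta\e$ is optimal: for $\beta\e$ of order $\eps^{-2}$ the spectrum need not converge, and for larger $\beta\e$ it fills $[0,\infty)$. The estimate also holds in a waveguide.
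\end{abstract}

\section{Introduction}

This paper concerns the spectrum of an elliptic operator whose coefficients oscillate with a small period $\eps$. When the coefficients stay between two positive constants, homogenization leads to an operator of the same type. When they degenerate, single cells may resonate at bounded frequencies, and the resonances survive in the limit. A basic example is a medium with thin soft shells. For shells spread over the whole domain it is treated in \cite{MK}, and its spectrum in \cite{Kh}.

Khrabustovskyi and Plum \cite{KP} placed the shells along a hyperplane section $\Gamma$ of a bounded domain $\Omega\subset\mathbb{R}^n$. They studied
\[
\A\e=-\frac1{b\e}\,\mathrm{div}(a\e\nabla)
\]
with Dirichlet conditions on $\partial\Omega$. Here $a\e=\alpha\e$ in spherical shells of outer radius $R\eps$ and thickness $d\e=o(\eps)$, $b\e=\beta\e$ in the enclosed balls, and each coefficient equals $1$ elsewhere. With $\varkappa_n$ the volume of the unit ball, put
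\begin{equation}\label{pqr}
p\e=\frac{\alpha\e}{(d\e)^2},\qquad q\e=\frac{n\alpha\e}{R\,d\e\eps\beta\e},\qquad r\e=R^n\varkappa_n\eps\beta\e,
\end{equation}
and let $p,q,r\in[0,\infty]$ be the limits of these numbers. The main result of \cite{KP}, Theorem~2.1, assumes $p=\infty$ and $r<\infty$. It says that $\sigma(\A\e)$ converges to the spectrum of an operator $\A_{q,r}$, which for finite $q$ consists of $q$ and the eigenvalues of
\[
-\Delta u-\frac{\lambda qr}{q-\lambda}\,\delta_\Gamma u=\lambda u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\]
The proof is by compactness and gives no rate. The case $p<\infty$ is explicitly set aside there.

A similar limit was obtained in \cite{CK15} for resonators attached to the boundary. Rates of convergence are known for related models: finitely many resonators \cite{CK22}, Robin holes in the bulk \cite{KP22}, and holes along a curve \cite{BCD}. Eigenvalue asymptotics for concentrated masses without coating have a long history, see \cite{LP,Ch,NP}. For the operator $\A\e$ we know of no error estimate, and of no description of the limit spectrum beyond that of \cite{KP}.

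We now describe our results. Define
\begin{equation}\label{nu}
\nu\e=p\e\theta^2,\quad\text{where }\theta\in(0,\pi/2)\text{ solves }\theta\tan\theta=q\e/p\e .
\end{equation}
The main theorem states that, in the Hausdorff metric $\varrho_H$ associated with the resolvents,
\begin{equation}\label{intro}
\varrho_H\Big(\sigma(\A\e),\ \sigma(\A_{\nu\e,r\e})\cup[\pi^2p\e,\infty)\Big)\le C\Big(\eps+\frac{d\e}{\eps}+\eps^2\beta\e\Big).
\end{equation}
Nothing is assumed about $\alpha\e$ and $\beta\e$, and $C$ depends only on $R$ and on the Lipschitz domain $\Omega$. Each term on the right is attained. For $\beta\e=o(\eps^{-2})$ we obtain the full list of limits.
\begin{itemize}
\item If $p=\infty$ and $r<\infty$, the limit is that of \cite{KP}. For $0<q,r<\infty$ we get its sharp rate.
\item If $p<\infty$, the limit is $\sigma(-\Delta_\Omega)\cup\{\nu\}\cup[\pi^2p,\infty)$ with $\nu=\lim\nu\e$. Vibrations of the shells produce the half-line and move the resonance from $q$ to $\nu$.
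\item If $p=r=\infty$, the limit is $[0,q]\cup\sigma(-\Delta_\Omega+\kappa\delta_\Gamma)$ with $\kappa=\lim q\e r\e$. The value $\kappa=\infty$ means the Dirichlet condition on $\Gamma$.
\end{itemize}
If $\eps^2\beta\e\to\infty$, the limit is $[0,\infty)$. On the one remaining scale, $\beta\e\asymp\eps^{-2}$, we show by an example that a limit need not exist. We do not describe the limits along subsequences on that scale. The example rests on a boundary layer spectrum, an effect known from bulk homogenization \cite{AC}.

In the proof we split the energy space into functions supported in the inclusions and their orthogonal complement. Related splittings of the resolvent are used for high-contrast media, e.g., in \cite{CEK}. On the complement we bound the quadratic form of $(\A\e)^{-1}$ from both sides. The error is controlled by the \emph{square} of the norm of a gradient in a layer around $\Gamma$, and this yields the sharp order. The layer is handled by nontangential maximal functions, which were used for convergence rates in Lipschitz domains in \cite{KLS}.

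Section~\ref{s2} contains the precise statements. Estimate \eqref{intro} is proved in Section~\ref{s3}. The limits and the optimality results are proved in Section~\ref{s4}. Section~\ref{s5} deals with a waveguide.

\section{Setting of the problem and main results}\label{s2}

\subsection{The operator $\A\e$}

Fix $R\in(0,1/2)$ and a bounded Lipschitz domain $\Omega\subset\mathbb{R}^n$, $n\ge2$, containing the origin. Let $\Gamma=\Omega\cap\{x_n=0\}$ and $0<d\e\le R\eps/2$. For $i\in\mathbb{Z}^{n-1}$ put $x^i=(\eps i,0)$ and
\[
K_i=\{|x-x^i|<R\eps\},\qquad B_i=\{|x-x^i|<R\eps-d\e\},\qquad D_i=K_i\setminus\overline{B_i}.
\]
As in \cite{KP}, inclusions are placed at the indices
\[
\I=\{i:\ x^i\in\Gamma,\ \mathrm{dist}(x^i,\partial\Omega)\ge\eps\sqrt n/2\},\qquad N=N(\eps)=\#\I .
\]
Given $\alpha\e,\beta\e>0$, let $a\e=\alpha\e$ on $\bigcup_{i\in\I}D_i$ and $b\e=\beta\e$ on $\bigcup_{i\in\I}B_i$, and extend both functions by $1$. Then $\A\e$ is the self-adjoint operator in $\HH\e=L^2(\Omega,b\e\d x)$ generated by the form
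\[
\eta\e[u,v]=\int_\Omega a\e\nabla u\cdot\nabla\bar v\d x,\qquad u,v\in H^1_0(\Omega).
\]
Its eigenvalues, counted with multiplicity, are $\lambda_1\e\le\lambda_2\e\le\dots$

\subsection{The limit operator and its spectrum}

For $0<q,r<\infty$ the operator $\A_{q,r}$ of \cite{KP} acts in $L^2(\Omega)\oplus L^2(\Gamma,r\d s)$. It is generated by
\[
\eta_{q,r}[U,V]=\int_\Omega\nabla u_1\cdot\nabla\bar v_1\d x+qr\int_\Gamma(u_1-u_2)\overline{(v_1-v_2)}\d s,\qquad U,V\in H^1_0(\Omega)\oplus L^2(\Gamma).
\]
For $\mu\in\mathbb{R}$ let $\Lambda_k(\mu)$ be the $k$-th eigenvalue of $-\Delta_\Omega-\mu\delta_\Gamma$, the operator in $L^2(\Omega)$ with the form $\|\nabla u\|^2_{L^2(\Omega)}-\mu\|u\|^2_{L^2(\Gamma)}$ on $H^1_0(\Omega)$. For $\mu=-\infty$ we take the Dirichlet Laplacian in $\Omega\setminus\Gamma$.

We use the following facts from \cite[Lemma~2.1 and Subsection~3.3]{KP}. Each $\Lambda_k$ is continuous and non-increasing on $[-\infty,\infty)$, and
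\begin{equation}\label{spec}
\sigma(\A_{q,r})=\{q\}\cup\{\lambda\neq q:\ \lambda=\Lambda_k(\F_{q,r}(\lambda))\text{ for some }k\},\qquad \F_{q,r}(\lambda)=\frac{\lambda qr}{q-\lambda}.
\end{equation}
Below $q$ the spectrum consists of discrete eigenvalues $\lambda_1(q,r)\le\lambda_2(q,r)\le\dots$, which tend to $q$. In \cite{KP} the operator $\A_{q,r}$ is also defined for $q\in\{0,\infty\}$ and for $r=0$. Its spectrum is still given by \eqref{spec}, where for $q=\infty$ one omits the point $q$ and sets $\F_{\infty,r}(\lambda)=\lambda r$.

\subsection{The main results}

We equip $[0,\infty]$ with the metric
\begin{equation}\label{metric}
\varrho(\lambda,\mu)=\Big|\frac1{1+\lambda}-\frac1{1+\mu}\Big|,\quad\text{so that}\quad
\varrho(\lambda,\mu)\le\Big|\frac1\lambda-\frac1\mu\Big|,\quad \varrho(\lambda,\mu)\le\Big|\ln\frac\lambda\mu\Big| .
\end{equation}
For closed sets $\Sigma,\Sigma'\subset[0,\infty)$ let $\varrho_H(\Sigma,\Sigma')$ be the Hausdorff distance between $\Sigma\cup\{\infty\}$ and $\Sigma'\cup\{\infty\}$ in this metric, cf.\ \cite{KP22,CK22}. Since $[0,\infty]$ is compact, $\varrho_H(\sigma(\A\e),\Sigma)\to0$ is equivalent to the two properties verified in \cite{KP}: every finite accumulation point of a family $\lambda\e\in\sigma(\A\e)$ lies in $\Sigma$, and every point of $\Sigma$ is the limit of such a family.

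With the notation \eqref{pqr}, \eqref{nu} we set
\[
\Sigma\e=\sigma(\A_{\nu\e,r\e})\cup[\pi^2p\e,\infty).
\]

\begin{theorem}\label{th1}
There are $\eps_0,C>0$, depending only on $\Omega$ and $R$, such that for all $\eps\le\eps_0$, $d\e\le R\eps/2$ and $\alpha\e,\beta\e>0$
\[
\varrho_H\big(\sigma(\A\e),\Sigma\e\big)+\max_{1\le k\le N(\eps)}\varrho\big(\lambda_k\e,\lambda_k(\nu\e,r\e)\big)\le C\Big(\eps+\frac{d\e}\eps+\eps^2\beta\e\Big).
\]
\end{theorem}

\begin{theorem}\label{th2}
Let $d\e=o(\eps)$ and $\beta\e=o(\eps^{-2})$. Let $p\e,q\e,r\e,q\e r\e$ tend to $p,q,r,\kappa\in[0,\infty]$. Then $\varrho_H(\sigma(\A\e),\Sigma)\to0$, where
\[
\Sigma=\begin{cases}
\sigma(\A_{q,r}),&p=\infty,\ r<\infty,\\
\sigma(-\Delta_\Omega)\cup\{\nu\}\cup[\pi^2p,\infty),&p<\infty,\\
\{\lambda\in[0,\infty):\lambda\le q\}\cup\sigma(-\Delta_\Omega+\kappa\delta_\Gamma),&p=r=\infty.
\end{cases}
\]
Here $\nu=p\theta^2$ with $\theta\in[0,\pi/2]$, $\theta\tan\theta=q/p$, and $\nu=0$ if $p=0$. If $0<q,r<\infty$, then for small $\eps$
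\begin{equation}\label{rate}
\varrho_H\big(\sigma(\A\e),\sigma(\A_{q,r})\big)\le C_{q,r}\Big(\eps+\frac{d\e}\eps+|q\e-q|+|r\e-r|\Big).
\end{equation}
\end{theorem}

The four limits always exist along a subsequence. The next theorem shows that the rates are sharp.

\begin{theorem}\label{th3}
Let $d\e=o(\eps)$, $\beta\e=o(\eps^{-2})$ and $e\e=\varrho_H(\sigma(\A\e),\Sigma\e)$. The following bounds hold for small $\eps$ with some $c>0$.
\begin{itemize}
\item[(i)] $e\e\ge c\,\eps^2\beta\e$, if $q\e\to q\in(0,\Lambda_1(0))$, $\inf r\e>0$ and $d\e/\eps=o(\eps^2\beta\e)$. If moreover $q\e\equiv q$ and $r\e\equiv r$, then both sides of \eqref{rate} are of exact order $\eps$.
\item[(ii)] $e\e\ge c\,d\e/\eps$, if $\alpha\e=(d\e)^2$, $\beta\e=1$ and $\eps^2=o(d\e)$.
\item[(iii)] $e\e\ge c\,\eps$, if $\alpha\e=\beta\e=1$.
\end{itemize}
\end{theorem}

The last theorem concerns the densities not covered by Theorem~\ref{th2}.

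\begin{theorem}\label{th4}
(i) Under the assumptions of Theorem~\ref{th1}, $\varrho_H(\sigma(\A\e),[0,\infty))\le C(\eps^2\beta\e)^{-1/2}$.

(ii) There are a bounded Lipschitz domain $\Omega\subset\mathbb{R}^2$ and $R\in(0,1/2)$ such that for $\alpha\e=1$, $d\e=\eps^2$, $\beta\e=(R\eps)^{-2}$ the spectrum $\sigma(\A\e)$ has no limit as $\eps\to0$. Here $p=q=r=\kappa=\infty$.
\end{theorem}

\section{Proof of Theorem \ref{th1}}\label{s3}

\subsection{Preliminaries}

In this section $\eps$ is fixed, and we write $d,\alpha,\beta,p,q,r,\nu$ for $d\e,\dots,\nu\e$. The constants $C,c>0$ and those in $\OO(\cdot)$ depend only on $\Omega$ and $R$. We put
\[
\delta=d/\eps,\qquad\omega=\eps+\eps^2\beta .
\]
The symbols $\|u\|_G$ and $\langle u\rangle_G$ stand for the unweighted $L^2$-norm and the mean value over a domain or surface $G$. We abbreviate $\eta[u,u]$ to $\eta[u]$. Functions are real, except in Lemma~\ref{forms}.

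Let $Y_i$ be the open coordinate cube with centre $x^i$ and side $\eps$, and $\Gamma_i=Y_i\cap\{x_n=0\}$. For $i\in\I$ we have $Y_i\subset\Omega$, and we fix $\varphi_i\in C_0^\infty(Y_i)$ with $\varphi_i=1$ on $K_i$ and $|\nabla\varphi_i|\le C/\eps$. Sums and unions are taken over $\I$. We set
\[
Y=\bigcup Y_i,\qquad\Omega\e=\Omega\setminus\bigcup\overline{K_i},\qquad Z_t=\{x\in\Omega:|x_n|<t\}.
\]
We take $\eps_0\le1$ so small that $\I$ contains two neighbouring indices.

\begin{lemma}\label{forms}
Let $A\ge0$ be an unbounded self-adjoint operator with form $\eta$, and $\|u\|_1^2=\eta[u]+\|u\|^2$. For $\lambda\ge0$
\begin{equation}\label{infsup}
\varrho\big(\lambda,\sigma(A)\cup\{\infty\}\big)=\inf_{u\ne0}\sup_{v\ne0}\frac{|\eta[u,v]-\lambda(u,v)|}{(1+\lambda)\|u\|_1\|v\|_1}.
\end{equation}
Moreover, if $|\ln(q_1/q_2)|+|\ln(r_1/r_2)|\le t$, then
\begin{equation}\label{stab}
\varrho_H\big(\sigma(\A_{q_1,r_1}),\sigma(\A_{q_2,r_2})\big)+\sup_k\varrho\big(\lambda_k(q_1,r_1),\lambda_k(q_2,r_2)\big)\le Ct .
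\end{equation}
\end{lemma}

\begin{proof}
The operator $(1+A)^{-1}$ is self-adjoint in the form domain with norm $\|\cdot\|_1$, and has the same spectrum there. The right-hand side of \eqref{infsup} equals $\inf_u\|(1+A)^{-1}u-(1+\lambda)^{-1}u\|_1/\|u\|_1$. This proves \eqref{infsup}.

For \eqref{stab} we may assume $t\le1$. The two operators have a common form domain with uniformly equivalent norms, and the two forms $(\eta[U,V]-\lambda(U,V))/(1+\lambda)$ differ by at most $Ct\|U\|_1\|V\|_1$. So \eqref{infsup} bounds the first term. The min-max principle and \eqref{metric} bound the second.
\end{proof}

For $f\in L^2(\Omega)$ and $g\in L^2(\Gamma)$ let $w=w(f,g)\in H^1_0(\Omega)$ solve
\begin{equation}\label{w}
\int_\Omega\nabla w\cdot\nabla v\d x=\int_\Omega fv\d x+\int_\Gamma gv\d s,\qquad v\in H^1_0(\Omega).
\end{equation}

\begin{lemma}\label{layer}
For all $t>0$ one has $\|\nabla w(f,g)\|^2_{Z_t}\le Ct\,(\|f\|_\Omega^2+\|g\|_\Gamma^2)$.
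\end{lemma}

\begin{proof}
Let $G$ be a half-space or $\Omega$, and let $\Phi^*$ be the nontangential maximal function of $\Phi\in C(G)$. We use two classical results.
\begin{itemize}
\item Carleson's inequality (\cite[Chapter~II, \S2]{St}; for $\Omega$, flatten the boundary). If a measure $\mu$ on $G$ gives every ball of radius $s$ mass at most $Cs^{n-1}$, then $\int_G|\Phi|^2\d\mu\le C\|\Phi^*\|^2_{\partial G}$.
\item The regularity estimate (\cite{JK,Ve}; see \cite{Mi} for disconnected boundaries). The harmonic function $h$ in $\Omega$ with Lipschitz boundary values $\psi$ satisfies $\|(\nabla h)^*\|_{\partial\Omega}\le C\|\psi\|_{H^1(\partial\Omega)}$.
\end{itemize}
Carleson's inequality applies to the surface measure of $\partial\Omega$ and to $\mu_t=t^{-1}\one_{Z_t}\d x$.

By density we may take $f\in C_0^\infty(\Omega)$ and $g\in C_0^\infty(\Gamma)$ with $\|f\|_\Omega^2+\|g\|_\Gamma^2=1$. Let $w_1$ be the Newton potential of $f$ and $w_2$ the single layer potential of $g$. Their sum $w_0$ is smooth near $\partial\Omega$, and $\|w_0\|_{H^1(\Omega)}\le C$. We claim that $\int|\nabla w_0|^2\d\mu\le C$ for both measures above.

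For $w_1$ this follows from the trace theorem, since $w_1$ is bounded in $H^2$ of a ball containing $\overline\Omega$. In each half-space $\{\pm x_n>0\}$ the components of $\nabla w_2$ are, up to constant factors, the Poisson integrals of $g$ and of its Riesz transforms. Hence $(\nabla w_2)^*$ is bounded in $L^2(\mathbb{R}^{n-1})$, and Carleson's inequality bounds the integral over $\{x_n\ne0\}$. On $\partial\Omega\cap\{x_n=0\}$ we have $|\nabla w_2|\le(\nabla w_2)^*$ by continuity. This proves the claim.

In particular $\|w_0\|_{H^1(\partial\Omega)}\le C$. The function $h=w_0-w$ is harmonic in $\Omega$ with boundary values $w_0$. The two quoted results give $\int|\nabla h|^2\d\mu_t\le C$, and the lemma follows.
\end{proof}

Let $\Pi$ be the orthogonal projection in $L^2(\Gamma)$ onto the span of $\one_{\Gamma_i}$, $i\in\I$.

\begin{lemma}\label{cells}
For $u\in H^1_0(\Omega)$ one has $\|u\|^2_{Z_\eps}\le C\eps\|\nabla u\|^2_\Omega$ and $\|u-\Pi u\|^2_\Gamma\le C\eps\|\nabla u\|^2_{Z_{\eps\sqrt n}}$.
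\end{lemma}

\begin{proof}
Extend $u$ by zero. The first bound follows by integrating the trace inequality over the planes $x_n=\mathrm{const}$. For $i\in\I$ the rescaled trace and Poincar\'e inequalities give $\|u-\langle u\rangle_{\Gamma_i}\|^2_{\Gamma_i}\le C\eps\|\nabla u\|^2_{Y_i}$. If $i\notin\I$ and $\Gamma_i$ meets $\Gamma$, then $\mathrm{dist}(x^i,\partial\Omega)<\eps\sqrt n/2$. Since $\Omega$ is Lipschitz, $u$ then vanishes on a fixed fraction of the ball $O_i=\{|x-x^i|<\eps\sqrt n\}$, and so $\|u\|^2_{\Gamma_i}\le C\eps\|\nabla u\|^2_{O_i}$. The balls $O_i$ have bounded overlap, and we sum these bounds.
\end{proof}

\subsection{Spectrum of a single inclusion}

Let $V_i=\{u\in H^1_0(K_i):\ u\text{ is constant in }B_i\}$. Define a compact operator $T_i\ge0$ in $L^2(K_i,b\e\d x)$ by
\[
T_if\in V_i,\qquad\eta\e[T_if,v]=(f,v)_{\HH\e}\quad\text{for all }v\in V_i .
\]
Put $M=\beta|B_i|$.

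\begin{lemma}\label{one}
The largest eigenvalue $1/\hat\nu$ of $T_i$ is simple. Let $\phi_i\ge0$ be its normalized eigenfunction, and let $\E$ be the set of reciprocals of the other non-zero eigenvalues. Then
\begin{gather}
|\ln(\hat\nu/\nu)|\le C\delta,\qquad\varrho_H\big(\E,[\pi^2p,\infty)\big)\le C\delta,\label{cell1}\\
\|\one_{K_i}-\sqrt M\phi_i\|^2_{\HH\e}\le2|D_i|.\label{cell2}
\end{gather}
Moreover, $\min\E\ge cp$, and the set $\E\cap[0,3\pi^2p]$ has at most $C/\delta$ points.
\end{lemma}

\begin{proof}
The reciprocals in question are the min-max values of $\eta\e[u]/\|u\|^2_{\HH\e}$ on $V_i$. Expand $u$ in spherical harmonics, and use the variable $t=(R\eps-|x-x^i|)/d\in(0,1)$ in $D_i$. For harmonics of degree $l$ the quotient equals, up to a factor between $e^{-C\delta}$ and $e^{C\delta}$,
\[
p\,\frac{\int_0^1\big(v'^2+l(l+n-2)R^{-2}\delta^2v^2\big)\d t}{\int_0^1v^2\d t+(p/q)\,v(1)^2}.
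\]
Here $v(0)=0$, and also $v(1)=0$ if $l\ge1$. We have used $p/q=R\eps\beta/(nd)$.

For $l=0$ the min-max values of this quotient are $p\theta^2$, where $\theta$ runs through the positive roots of $\theta\tan\theta=q/p$. The first is $\nu$, and the $k$-th exceeds $\pi^2(k-1)^2p$. For $l\ge1$ they are
\[
p\big(\pi^2k^2+l(l+n-2)R^{-2}\delta^2\big),\qquad k\in\mathbb{N}.
\]
The sequence $\ln(\pi^2+l(l+n-2)R^{-2}\delta^2)$, $l\ge0$, tends to infinity in steps of size at most $C\delta$. Together with \eqref{metric} this gives \eqref{cell1} and the last assertion.

The lowest value of the exact quotient occurs only for $l=0$. This is a Sturm--Liouville problem, so the value is simple and $\phi_i$ is radial and positive. Let $\phi_B$ be the value of $\phi_i$ in $B_i$. The function $\phi_i$ is superharmonic in $D_i$, and on $\partial B_i$ its radial derivative in $D_i$ equals $-\hat\nu M\phi_B/(\alpha|\partial B_i|)<0$. Hence $0\le\phi_i\le\phi_B$. The normalization shows that $s=\sqrt M\phi_B$ satisfies $M/(M+|D_i|)\le s^2\le1$. The left-hand side of \eqref{cell2} is therefore at most
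\[
M(1-s)^2+|D_i|\le M(1-s^2)+|D_i|\le2|D_i|.\qedhere
\]
\end{proof}

\subsection{Approximation of the inverse operator}

Let $T=(\A\e)^{-1}$, and let $T_0$ be the direct sum of the $T_i$ and the zero operator in $L^2(\Omega\e)$.

\begin{proposition}\label{key}
Let $\|f\|_{\HH\e}=1$. Put $Q_i=\int_{K_i}b\e f\d x$, $g_f=\eps^{1-n}\sum Q_i\one_{\Gamma_i}$ and $w=w(f\one_{\Omega\e},g_f)$. Then
\[
\big|(Tf,f)_{\HH\e}-(T_0f,f)_{\HH\e}-\|\nabla w\|^2_\Omega\big|\le C\omega .
\]
\end{proposition}

\begin{proof}
Since $\int_{K_i}b\e\d x\le C\eps^{n-2}\omega$, the Cauchy--Schwarz inequality and Lemma~\ref{layer} give
\begin{equation}\label{Q}
\sum Q_i^2\le C\eps^{n-2}\omega,\qquad\|g_f\|_\Gamma^2\le C\omega/\eps,\qquad\|\nabla w\|_Y^2\le C\omega .
\end{equation}
Let $W$ be the $\eta\e$-orthogonal complement of $\bigoplus V_i$ in $H^1_0(\Omega)$. The number $(Tf,f)_{\HH\e}$ is the maximum of $\Psi(u)=2(f,u)_{\HH\e}-\eta\e[u]$ over $H^1_0(\Omega)$. The functional $\Psi$ is additive on orthogonal sums, so
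\begin{equation}\label{split}
(Tf,f)_{\HH\e}=(T_0f,f)_{\HH\e}+\max_{u\in W}\Psi(u).
\end{equation}

\noindent\textbf{1)} Let $u\in W$, $X_i^2=\int_{Y_i}a\e|\nabla u|^2\d x$ and $X^2=\sum X_i^2$. The function $u$ is harmonic in $D_i$. Its spherical mean in $D_i$ therefore has the form $c_i+c_i'v_i$, where $v_i\in V_i$ equals $1$ in $B_i$ and is harmonic in $D_i$. From $0=\eta\e[u,v_i]=c_i'\eta\e[v_i]$ we get $c_i'=0$. Thus $u$ has the same mean $c_i$ on $\partial B_i$ and on $\partial K_i$.

We apply the trace and Poincar\'e inequalities in $B_i$ and in $Y_i\setminus\overline{K_i}$, where $a\e=1$, and obtain
\[
\|u-c_i\|^2_{B_i}\le C\eps^2X_i^2,\qquad\|u-c_i\|^2_{\partial D_i}\le C\eps X_i^2 .
\]
The spherical mean of $(u-c_i)^2$ is subharmonic in $D_i$, so it is largest on one of the two boundary spheres. Hence $\|u-c_i\|^2_{D_i}\le Cd\eps X_i^2$, whatever the value of $\alpha$. Altogether,
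\begin{equation}\label{osc}
\int_{K_i}b\e(u-c_i)^2\d x\le C\omega X_i^2 .
\end{equation}

\noindent\textbf{2)} Let $\tilde u\in H^1_0(\Omega)$ equal $u$ in $\Omega\e$ and be harmonic in each $K_i$. By scaling,
\[
\|\nabla\tilde u\|_{Y_i}\le C\|\nabla u\|_{Y_i\setminus K_i}\le CX_i,\qquad|c_i-\langle\tilde u\rangle_{\Gamma_i}|^2\le C\eps^{2-n}X_i^2 .
\]
Using \eqref{osc}, \eqref{Q} and \eqref{w} we find
\begin{align*}
(f,u)_{\HH\e}&=\int_{\Omega\e}f\tilde u\d x+\sum Q_i\langle\tilde u\rangle_{\Gamma_i}+\OO(\sqrt\omega X)\\
&=\int_\Omega\nabla w\cdot\nabla\tilde u\d x+\OO(\sqrt\omega X)=\int_{\Omega\setminus Y}\nabla w\cdot\nabla u\d x+\OO(\sqrt\omega X).
\end{align*}
Consequently, for every $u\in W$,
\begin{equation}\label{Psi}
\Psi(u)=\|\nabla w\|^2_{\Omega\setminus Y}-\|\nabla(u-w)\|^2_{\Omega\setminus Y}-X^2+\OO(\sqrt\omega X).
\end{equation}

\noindent\textbf{3)} Maximizing over $X$ in \eqref{Psi} gives $\Psi(u)\le\|\nabla w\|_\Omega^2+C\omega$. For the opposite bound we flatten $w$ on the inclusions, as is done with the test functions in \cite{KP}:
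\[
u=w+\sum\varphi_i\,(\langle w\rangle_{Y_i}-w).
\]
This function is constant in each $K_i$, so it belongs to $W$. It equals $w$ outside $Y$, and $X\le C\|\nabla w\|_Y$ by the Poincar\'e inequality. Now \eqref{Psi} and \eqref{Q} give $\Psi(u)\ge\|\nabla w\|^2_\Omega-C\omega$. It remains to use \eqref{split}.
\end{proof}

\begin{remark}
Proposition~\ref{key} extends to inclusions of arbitrary structure. Let $a\e,b\e$ be any measurable functions, bounded and bounded away from zero, that equal $1$ in $\Omega\e$. Take $V_i=H^1_0(Y_i)$, define $T_0$ accordingly, and put $\omega=\eps+\eps^{2-n}\max_i\int_{K_i}b\e\d x$. Then $u\in W$ solves $\mathrm{div}(a\e\nabla u)=0$ in $Y_i$. By interior estimates for harmonic functions, its oscillation on the sphere $|x-x^i|=(2R+1)\eps/4$ is at most $C\eps^{1-n/2}X_i$. The maximum principle gives \eqref{osc} with $c_i=\langle u\rangle_{\partial K_i}$. In step 3 one replaces $u$ by its projection onto $W$, which does not change $u$ outside $Y$ and does not increase $X$.
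\end{remark}

\subsection{End of the proof}

Let $\HH=L^2(\Omega)\oplus L^2(\Gamma)$ and $\hat r=M\eps^{1-n}$. Then $|\ln(\hat r/r)|\le C\delta$ and $1+\hat r\le C\omega/\eps$. For $F=(f_1,f_2)\in\HH$ put $w_F=w(f_1,\sqrt{\hat r}f_2)$ and
\[
\G F=(w_F,\sqrt{\hat r}\,w_F|_\Gamma),\qquad\widehat TF=\G F+(0,f_2/\hat\nu).
\]
The operator $\G$ is self-adjoint, and $(\G F,F)_\HH=\|\nabla w_F\|^2_\Omega$. Testing the form $\eta_{\hat\nu,\hat r}$ with $(0,v_2)$ and with $(v_1,v_1|_\Gamma)$, we see that the unitary map $(u_1,u_2)\mapsto(u_1,\sqrt{\hat r}u_2)$ transforms $\A_{\hat\nu,\hat r}^{-1}$ into $\widehat T$.

\medskip\noindent\textbf{1)} \emph{Comparison of $T$ with a compression of $\widehat T$.} Define a partial isometry $J:\HH\e\to\HH$ by
\[
Jf=\Big(f\one_{\Omega\e},\ \eps^{(1-n)/2}\sum(f,\phi_i)_{\HH\e}\one_{\Gamma_i}\Big).
\]
For $\|f\|_{\HH\e}=1$, estimate \eqref{cell2} gives $\|g_f-\sqrt{\hat r}(Jf)_2\|^2_\Gamma\le Cd$. With $w$ as in Proposition~\ref{key}, we thus have $\|\nabla(w-w_{Jf})\|_\Omega\le C\sqrt d$. Both $\|\nabla w\|_\Omega$ and $\|\nabla w_{Jf}\|_\Omega$ are at most $C\sqrt{\omega/\eps}$, so their squares differ by at most $C\sqrt{\delta\omega}$.

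Let $T'$ be the part of $T_0$ in $\ker J$. Its spectrum is $\{0\}\cup\{1/\lambda:\lambda\in\E\}$, and $T'\le1/\hat\nu$. Proposition~\ref{key} now yields the operator estimate
\begin{equation}\label{op}
\big\|T-J^*\widehat TJ-(0\oplus T')\big\|\le C(\omega+\sqrt{\delta\omega}).
\end{equation}
Let $P=JJ^*=\one_{\Omega\e}\oplus\Pi$, and let $S$ be the restriction of $P\widehat TP$ to the range of $P$. Then $J^*\widehat TJ+(0\oplus T')$ is unitarily equivalent to $S\oplus T'$.

\medskip\noindent\textbf{2)} \emph{Comparison of $S$ with $\widehat T$.} For a bounded operator $B\ge0$ let $\tau_k(B)$ be its $k$-th max-min value, counted from the top. Call two such operators \emph{$t$-close} if their spectra are within Euclidean Hausdorff distance $t$ and all their $\tau_k$ differ by at most $t$. This holds whenever their difference has norm at most $t$.

Write $I=P+P'+P''$, where $P'=0\oplus(I-\Pi)$ and $P''=\one_{\Omega\setminus\Omega\e}\oplus0$. The first bound of Lemma~\ref{cells}, inserted in \eqref{w}, gives $\|P''\widehat TP''\|\le C\eps$. The second bound and Lemma~\ref{layer} give
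\begin{equation}\label{P'}
\|P'\G F\|_\HH\le C\sqrt{\eps\hat r}\,\|\nabla w_F\|_{Z_{\eps\sqrt n}}\le C\omega\|F\|_\HH .
\end{equation}
Since $\|\widehat T^{1/2}P''\widehat T^{1/2}\|=\|P''\widehat TP''\|$, the operator $\widehat T$ is $C\eps$-close to $L^*L$, where $L=(P+P')\widehat T^{1/2}$. The operators $L^*L$ and $LL^*$ have the same $\tau_k$. They also have the same spectrum, because neither is boundedly invertible. By \eqref{P'}, $LL^*=(P+P')\widehat T(P+P')$ differs from $P\widehat TP+\hat\nu^{-1}P'$ by at most $C\omega$ in norm. Therefore
\begin{equation}\label{close}
\widehat T\ \text{ is $C\omega$-close to }\ S\oplus\hat\nu^{-1}I\oplus0 .
\end{equation}

The point $1/\hat\nu$ lies within $C\omega$ of $\sigma(S)$. To see this, take neighbouring $i,j\in\I$ and the unit vector $F_0=\big(0,(2\eps^{n-1})^{-1/2}(\one_{\Gamma_i}-\one_{\Gamma_j})\big)$ in the range of $P$. For every $F\in\HH$
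\[
|(\G F_0,F)_\HH|\le\sqrt{\hat r\eps^{n-1}}\,\big|\langle w_F\rangle_{\Gamma_i}-\langle w_F\rangle_{\Gamma_j}\big|\le C\sqrt{\eps\hat r}\,\|\nabla w_F\|_{Z_\eps}\le C\omega\|F\|_\HH .
\]
Hence $\|(S-\hat\nu^{-1})F_0\|_\HH=\|P\G F_0\|_\HH\le C\omega$.

\medskip\noindent\textbf{3)} \emph{Conclusion.} The last bound, \eqref{op}, \eqref{close} and \eqref{metric} imply
\begin{equation}\label{fine}
\varrho_H\big(\sigma(\A\e),\ \sigma(\A_{\hat\nu,\hat r})\cup\E\big)\le C(\omega+\sqrt{\delta\omega}).
\end{equation}
Next, $(SF,F)_\HH\ge\hat\nu^{-1}\|F\|_\HH^2$ on the $N$-dimensional range of $0\oplus\Pi$. So $\tau_k(S)\ge1/\hat\nu$ for $k\le N$, and for these $k$
\[
\tau_k(S\oplus T')=\tau_k(S)=\tau_k(S\oplus\hat\nu^{-1}I\oplus0).
\]
By \eqref{op} and \eqref{close}, $|1/\lambda_k\e-1/\lambda_k(\hat\nu,\hat r)|\le C(\omega+\sqrt{\delta\omega})$ for $k\le N$. Finally, \eqref{stab} and \eqref{cell1} allow us to replace $\hat\nu,\hat r,\E$ by $\nu,r,[\pi^2p,\infty)$ at the cost of $C\delta$. Since $\sqrt{\delta\omega}\le\delta+\omega$, Theorem~\ref{th1} follows.\qed

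\section{Proof of Theorems \ref{th2}--\ref{th4}}\label{s4}

We restore the superscript $\eps$ on the parameters. Thus $p,q,r,\nu$ again denote limits, and constants may depend on the chosen family of parameters.

\subsection{Proof of Theorem \ref{th2}}

By Theorem~\ref{th1} it suffices to find the limit of $\sigma(\A_{\nu\e,r\e})$. From \eqref{pqr} and \eqref{nu},
\begin{equation}\label{rel}
q\e r\e=n\varkappa_nR^{n-1}d\e p\e,\qquad\nu\e=p\e\theta^2=q\e\,\frac{\theta}{\tan\theta},\qquad\theta^2\le\frac{q\e}{p\e}.
\end{equation}
In particular $c\min\{p\e,q\e\}\le\nu\e\le q\e$. It follows that $\nu\e\to\nu$, where $\nu=q$ if $p=\infty$, and $\nu$ is as in the theorem otherwise. Recall that $\nu\e\in\sigma(\A_{\nu\e,r\e})$.

Put $\F\e=\F_{\nu\e,r\e}$. Let $\ell\subset\mathbb{R}\setminus\{\nu\}$ be an open interval on which $\F\e$ converges pointwise to a continuous non-decreasing function $\F:\ell\to[-\infty,\infty)$. On a compact subinterval, and for small $\eps$, the functions $\lambda-\Lambda_k(\F\e(\lambda))$ are continuous and increasing. They converge to the continuous strictly increasing function $\lambda-\Lambda_k(\F(\lambda))$, and by monotonicity the convergence is uniform. Only finitely many $k$ can give zeros there, since $\F\e$ is bounded above. By \eqref{spec} and the intermediate value theorem, the spectra converge within $\ell$ to
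\[
\{\lambda\in\ell:\ \lambda=\Lambda_k(\F(\lambda))\text{ for some }k\}.
\]

\noindent\textbf{Case 1:} $p=\infty$, $r<\infty$. Here $\F=\F_{q,r}$ on $\mathbb{R}\setminus\{q\}$, and the limit is $\sigma(\A_{q,r})$. If $0<q,r<\infty$, then \eqref{rel} gives $1/p\e=\OO(d\e)$ and $\nu\e=q\e+\OO(d\e)$, while $\eps^2\beta\e=\OO(\eps)$. So \eqref{rate} follows from Theorem~\ref{th1} and \eqref{stab}.

\medskip\noindent\textbf{Case 2:} $p<\infty$. Here $\nu<\infty$ and $\nu\e r\e\le q\e r\e\to0$. Thus $\F=0$ on $\mathbb{R}\setminus\{\nu\}$, and the limit is $\sigma(-\Delta_\Omega)\cup\{\nu\}$.

\medskip\noindent\textbf{Case 3:} $p=r=\infty$. By \eqref{rel}, $q\e/p\e\to0$, so $\nu\e/q\e\to1$ and $\nu\e r\e\to\kappa$. Since $\kappa=\infty$ unless $q=0$, we get $\F=-\kappa$ on $(q,\infty)$. It remains to show that each $\lambda\in(0,q)$ is approached by the spectra.

For such $\lambda$ we have $\xi:=\F\e(\lambda)/2\to+\infty$. The function $z=\exp(\mathrm{i}\xi x_1-\xi|x_n|)$ solves $-\Delta z=2\xi\delta_\Gamma z$. Fix a real $\chi\in C_0^\infty(\Omega)$ equal to $1$ near the origin, and put
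\[
u=\chi z,\qquad U=\Big(u,\frac{\nu\e}{\nu\e-\lambda}\,u|_\Gamma\Big).
\]
For every $V=(v_1,v_2)$ in the form domain,
\begin{align*}
\eta_{\nu\e,r\e}[U,V]-\lambda(U,V)&=\int_\Omega(\nabla u\cdot\nabla\bar v_1-\lambda u\bar v_1)\d x-2\xi\int_\Gamma u\bar v_1\d s\\
&=\int_\Omega z\,\big(2\nabla\chi\cdot\nabla\bar v_1+(\Delta\chi-\lambda\chi)\bar v_1\big)\d x .
\end{align*}
This is $\OO(\|V\|_1)$, whereas $\|U\|_1^2\ge\|\nabla u\|_\Omega^2\ge c\xi\to\infty$. The claim follows from \eqref{infsup}.\qed

\subsection{Proof of Theorem \ref{th3}}

(i) With $v_i$ as in the proof of Proposition~\ref{key}, put
\[
u_i=\frac{v_i}{\eta\e[v_i]}+\frac{\varphi_i}{\eta\e[\varphi_i]},\qquad s_i=\frac1{\eta\e[v_i]}+\frac1{\eta\e[\varphi_i]} .
\]
Then $\eta\e[u_i]=s_i$, and $u_i=s_i$ in $B_i$. The $N$ functions $u_i$ have disjoint supports. Also $M/\eta\e[v_i]=(1+\OO(\delta))/q\e$ and $\eta\e[\varphi_i]\le C\eps^{n-2}$. The min-max principle gives
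\[
\frac1{\lambda_N\e}\ge\min_iMs_i\ge\frac{1-C\delta}{q\e}+c\,\eps^2\beta\e .
\]
Since $\delta=o(\eps^2\beta\e)$, we obtain $\lambda_N\e\le q\e-c\eps^2\beta\e$.

By \eqref{rel}, $p\e\to\infty$ and $\nu\e=q\e+\OO(d\e)$. If $f$ is a unit vector orthogonal to all $\phi_i$, then $(Jf)_2=0$. Since $\|T'\|\le C/p\e$, estimate \eqref{op} gives $(Tf,f)_{\HH\e}\le1/\Lambda_1(0)+o(1)$. Hence $\liminf\lambda_{N+1}\e\ge\Lambda_1(0)>q$. So both $q\e$ and $\nu\e$ are at distance at least $c\eps^2\beta\e$ from $\sigma(\A\e)$. As $\nu\e\in\Sigma\e$ and $q\in\sigma(\A_{q,r})$, both assertions follow.

\medskip
(ii) Here $p\e=1$ and $\hat\nu<\pi^2$. By \eqref{spec}, a point of $\sigma(\A_{\hat\nu,\hat r})$ in $[2\pi^2,3\pi^2]$ solves $\lambda=\Lambda_k(\F_{\hat\nu,\hat r}(\lambda))\ge\Lambda_k(0)$, and each $k$ gives at most one such point. Their number is therefore bounded. By Lemma~\ref{one}, the set $\sigma(\A_{\hat\nu,\hat r})\cup\E$ has at most $C/\delta$ points in this interval. So some $\lambda\in[2\pi^2,3\pi^2]\subset\Sigma\e$ is at distance at least $c\delta$ from that set. The right-hand side of \eqref{fine} is $o(\delta)$, because $\omega\le2\eps=o(\delta)$. This proves (ii).

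\medskip
(iii) Here $\A\e=-\Delta_\Omega$. Let $\psi>0$ be its normalized ground state. The trial vector $(\psi,\psi|_\Gamma)$ gives
\[
\min\Sigma\e\le\frac{\Lambda_1(0)}{1+r\e\|\psi\|_\Gamma^2}\le\Lambda_1(0)-c\eps .
\]
This completes the proof.\qed

\subsection{Proof of Theorem \ref{th4}}

(i) We may assume $m:=\eps^2\beta\e\ge1$. Fix $i\in\I$ and a non-zero $\chi\in C_0^\infty(\{|y|<R/2\})$. For $\lambda\ge0$ the function $u=\chi((x-x^i)/\eps)\exp(\mathrm{i}\sqrt{\lambda\beta\e}\,x_1)$ is supported in $B_i$, and
\[
\|(\A\e-\lambda)u\|_{\HH\e}\le C\big(\sqrt{\lambda/m}+1/m\big)\|u\|_{\HH\e}.
\]
It remains to use $\varrho(\lambda,\mu)\le|\lambda-\mu|/(1+\lambda)$.

\medskip
(ii) Let $R=e^{-8}/2$ and $h_j=2^{-j^2}$. Define $\psi=h_j$ on the \emph{$j$-th step} $[1-2^{1-j},1-2^{-j})$, $j=0,1,\dots$, and put
\[
\Omega=\{x\in\mathbb{R}^2:\ |x_1|<1,\ -1<x_2<\psi(x_1)\}.
\]
The staircase and the right side of $\Omega$ form a monotone curve, which becomes a Lipschitz graph after rotation by $\pi/4$. Thus $\Omega$ is a Lipschitz domain.

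For $H\in\{1,\infty\}$ let $G_H=(-\frac12,\frac12)\times(-\infty,H)$ and
\[
\gamma_H=\min_{z\in H^1_0(G_H)}\frac{\|\nabla z\|^2_{G_H}}{R^{-2}\|z\|^2_{\{|y|<R\}}}.
\]
The minimum is attained by a non-negative superharmonic function, which cannot vanish on an open set. Hence $\gamma_\infty<\gamma_1$. The capacity potential of $\{|y|<R\}$ in $\{|y|<\frac12\}$ gives $\gamma_1\le2/\ln\frac1{2R}=\frac14$.

If $u\in H^1_0(\Omega)$ has zero mean on every $B_i$, then $\|u\|_\Omega\le\|\nabla u\|_\Omega$ and $\beta\e\|u\|^2_{B_i}\le\|\nabla u\|^2_{B_i}$. Therefore $\lambda\e_{N+1}\ge\frac12$ for all small $\eps$.

\medskip\noindent\textbf{1)} Let $\eps=\sqrt{h_jh_{j+1}}$, $j\to\infty$. For $i\in\I$ we have $Y_i\subset\Omega$, so $\psi\ge\eps/2>h_{j+1}$ above $\Gamma_i$, and hence $\psi\ge h_j$ there. Since $h_j/\eps\to\infty$, each $z\in C_0^\infty(G_\infty)$ gives, for large $j$, $N$ functions $z((x-x^i)/\eps)\in H^1_0(\Omega)$ with disjoint supports. By the min-max principle, $\limsup\lambda_N\e\le\gamma_\infty$. Along this sequence $\gamma_1$ stays away from $\sigma(\A\e)$.

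\medskip\noindent\textbf{2)} Let $\eps=h_j$, $j\to\infty$. Use the variable $y=(x-x^i)/\eps$, where $x^i$ is a lattice point nearest to the middle of the $j$-th step, and put $L=2^{-j}/(8\eps)\to\infty$. In the square $(-2L,2L)^2$ the domain is given by $y_2<1$, and every lattice point carries an inclusion. The rescaled density $\tilde b=\eps^2b\e$ equals $R^{-2}$ on discs of radius $R-\eps$, and $\eps^2$ elsewhere. Let $b_0$ equal $R^{-2}$ on the discs of radius $R$ centred at $\mathbb{Z}\times\{0\}$, and $0$ elsewhere.

Extend a minimizer $z$ for $\gamma_1$ to $\{y_2<1\}$ by odd reflections in the lines $y_1\in\frac12+\mathbb{Z}$. Then $-\Delta z=\gamma_1b_0z$. Elliptic regularity and separation of variables in $\{y_2<-R\}$ give $|z|+|\nabla z|\le Ce^{-|y_2|}$. Take $\chi\in C_0^\infty((-1,1)^2)$ equal to $1$ near the origin, and put $\chi_L=\chi(\cdot/L)$ and $u=\chi_Lz$. Then $u\in H^1_0(\Omega)$ and $\eta\e[u]\ge cL$. For $v\in H^1_0(\Omega)$,
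\[
\eta\e[u,v]-\gamma_1(u,v)_{\HH\e}=\int\nabla\chi_L\cdot(z\nabla\bar v-\bar v\nabla z)\d y+\gamma_1\int(b_0-\tilde b)\chi_Lz\bar v\d y .
\]
Since $v=0$ on $\{y_2=1,\ |y_1|<L\}$, the integral of $e^{-|y_2|}|v|^2$ over $\{|y_1|<L,\ y_2<1\}$ is at most $C\eta\e[v]$. By the Cauchy--Schwarz inequality, the expression above is bounded by
\[
C\sqrt L\,\big(L^{-1}+\sqrt\eps\big)\,\eta\e[v]^{1/2}.
\]
Now \eqref{infsup} shows that $\mathrm{dist}(\gamma_1,\sigma(\A\e))\to0$ along this sequence. Hence $\sigma(\A\e)$ has no limit.\qed

\section{Spectrum of a waveguide}\label{s5}

Let now $\Omega=\mathbb{R}\times(d_-,d_+)$ with $d_-<0<d_+$, and define $\A\e$, $\A_{q,r}$, $\Sigma\e$ as before. For $0<q,r<\infty$, Theorem~4.1 of \cite{KP} gives the convergence of $\sigma(\A\e)$ to $\sigma(\A_{q,r})$. It also shows that the latter set has a gap with left endpoint $q$ if $q<\min\{\pi^2/d_-^2,\pi^2/d_+^2\}$. The next theorem gives a rate for the edges of this gap and covers softer shells.

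\begin{theorem}\label{th5}
In the waveguide, for all $\eps\le\eps_0$, $d\e\le R\eps/2$ and $\alpha\e,\beta\e>0$,
\[
\varrho_H\big(\sigma(\A\e),\Sigma\e\big)\le C\Big(\eps+\frac{d\e}{\eps}+\eps^2\beta\e\Big),
\]
and \eqref{rate} remains valid. If $d\e=o(\eps)$, $r\e\to0$, $p\e\to p<\infty$ and $q\e\to q\in[0,\infty]$, then $\sigma(\A\e)$ converges to
\[
\{\nu\}\cup\big[\pi^2\min\{p,(d_+-d_-)^{-2}\},\infty\big),
\]
with $\nu$ as in Theorem~\ref{th2}.
\end{theorem}

\begin{proof}
The Friedrichs and trace inequalities hold in the strip. Apart from them, the proof of \eqref{fine} and of the first bound in \eqref{stab} uses the boundedness of $\Omega$ only in Lemma~\ref{layer}. We check that lemma directly.

For $w(f,0)$ it follows from $\|w(f,0)\|_{H^2(\Omega)}\le C\|f\|_\Omega$. The Fourier transform of $w(0,g)$ in $x_1$ is $\hat g(\xi)k_\xi(x_2)$, where $k_\xi$ is the Dirichlet Green function of $-\partial^2+\xi^2$ on $(d_-,d_+)$ with pole at $0$. The maximum principle gives $0\le k_\xi\le1/(2|\xi|)$. On each side of $0$ the function $k_\xi$ is monotone and convex, and its derivative jumps by $-1$ at $0$, so $|k_\xi'|\le1$. Plancherel's theorem on the lines $x_2=\mathrm{const}$ gives the lemma.

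Thus \eqref{fine} holds, and the two estimates follow as before. If $r\e\to0$, then $\widehat T$ differs from $(-\Delta_\Omega)^{-1}\oplus\hat\nu^{-1}I$ by $\OO(\sqrt{r\e})$ in norm. Since $\sigma(-\Delta_\Omega)=[\pi^2(d_+-d_-)^{-2},\infty)$, the last assertion follows from \eqref{fine} and \eqref{cell1}.
\end{proof}

\end{document}
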